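\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\III}{I\!I\!I}
\newcommand{\lp}{\langle\!\langle}
\newcommand{\rp}{\rangle\!\rangle}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ric}{Ric}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\va{\varphi}
\def\d{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Isometric deformations of minimal submanifolds\\ in arbitrary codimension}
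\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general theory of isometric deformations of a Euclidean submanifold from
codimension $p$ to codimension $q$ gives information only when $p+q$ is small
compared with the dimension. We show that for minimal submanifolds the second
codimension plays no role. On an open dense subset, two minimal isometric
immersions agree to first order, up to a rigid motion, along each leaf of a
local foliation of codimension at most $2p$. This bound is optimal for every $p$.

It follows that every minimal deformation is locally induced by a deformation
of a possibly singular ruled submanifold whose rulings depend on at most $2p$
parameters, and that genuine deformations require the rank to be bounded in
terms of $p$ alone. We also extend to all codimensions the rigidity theorem of
Barbosa, Dajczer and Jorge for minimal hypersurfaces, and obtain consequences
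for complete submanifolds of Euclidean spaces and spheres.
\end{abstract}

A basic question about minimal submanifolds of Euclidean space is to what
extent they are determined, among minimal submanifolds, by their metric. Simply
connected minimal surfaces have an associated family of isometric deformations,
and so do simply connected minimal Kaehler submanifolds \cite{dg1}. In
codimension two, the complete Kaehler ones were described by Dajczer-Gromoll
\cite{dg3}. Dajczer-Vlachos \cite{dv} then found complete minimal submanifolds
of codimension two and rank four that are in general not Kaehler and still have
an associated family. Here the rank $\rho$ of an $n$-dimensional submanifold is
$n-\nu$, where $\nu$ is the index of relative nullity. These examples show that
the phenomenon is not confined to complex geometry, and raise the problem of
finding what all deformable minimal submanifolds have in common.

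In this problem there is no natural bound for the codimension of the second
immersion. For instance, the universal cover of the cone over the Clifford
torus is a minimal hypersurface of $\R^4$ that has substantial minimal
isometric immersions into $\R^{2m}$ for all $m\geq 2$; see \cite{ke}. Results
that allow the second codimension to be arbitrary are known in two situations.
For hypersurfaces, Barbosa-Dajczer-Jorge \cite{bdj} proved that a minimal
hypersurface of rank at least three at some point is congruent to any minimal
isometric immersion of the same manifold, and Dajczer-Gromoll \cite{dg2}
treated the complete case. For Kaehler manifolds, minimal immersions are
pluriharmonic \cite{dr}, and Calabi's rigidity theorem \cite{ca} can be used.

Outside these situations, the available tool is the theory of genuine
deformations. Isometric immersions $f\colon M^n\to\R^{n+p}$ and
$\hat f\colon M^n\to\R^{n+q}$ \emph{extend isometrically} if $f=F\circ j$ and
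$\hat f=\hat F\circ j$ for an isometric embedding $j\colon M^n\to N^m$ with
$m>n$ and isometric immersions $F\colon N^m\to\R^{n+p}$ and
$\hat F\colon N^m\to\R^{n+q}$. If this happens on no open subset, then $\hat f$
is a \emph{genuine deformation} of $f$. It is \emph{strongly genuine} if there
is no local extension even when $F$ and $\hat F$ are allowed to be singular
along $j(M)$. Dajczer-Florit \cite{df} proved, under a restriction on
$\min\{p,q\}$, that genuine pairs are mutually ruled with rulings of dimension
at least $n-p-q$. Florit-Guimar\~aes \cite{fg} obtained this for strongly
genuine pairs without that restriction. Both papers refine the estimate in terms
of the normal bundles, but the basic bound is empty once $q\geq n-p$.

In this paper, we prove that for minimal immersions the number $p+q$ can be
replaced by $2p$, whatever the value of $q$. The main result requires no
assumption of genuineness: there is locally a foliation of codimension at most
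$2p$ such that along each leaf the submanifold $\hat f$ touches a rigid copy of
$f$. From this we describe all minimal deformations in terms of ruled
submanifolds and bound the rank of the genuinely deformable ones. In
codimension two the bound is four, so the examples in \cite{dg3} and \cite{dv}
have the largest possible rank even when deformations into any codimension are
allowed. We also obtain a rigidity theorem that for $p=1$ is the one in
\cite{bdj}.

Minimality is used only through the fact that both Gauss maps induce the same
metric, and even an inequality suffices. Thus the results also apply to
isometric immersions with isometric Gauss maps, which were studied for $p=q=1$
in \cite{dg4} and for $p=q=2$ in the nonminimal case in \cite{djv}.

The main new ingredient is an estimate for the flat bilinear forms of Moore
\cite{mo} that involves only the index of the target space. Its proof places
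the form in a balanced position by the minimization method of Kempf-Ness
\cite{kn}, much as in operator scaling \cite{gu}. The foliation comes from the
argument behind Terracini's lemma on tangent varieties; cf.\ \cite{za}. We point
out that the results are structural, and we do not give a parametric
classification of the deformable submanifolds.

\section{The flat bilinear forms}

In this section, we prove the algebraic estimate on which the paper rests. All
vector spaces are real and finite dimensional.
\medskip

Let $V$ be a Euclidean vector space with orthonormal basis $e_1,\ldots,e_n$.
Let $W$ be a vector space with a nondegenerate inner product $\lp\,,\,\rp$ of
\emph{index} $s$, that is, with $s$ negative squares. A subspace $L\subset W$
is \emph{null} if $L\subset L^\perp$. In that case $\dim L\leq s$, and
$L^\perp/L$ inherits a nondegenerate inner product of index $s-\dim L$.

A bilinear form $\va\colon V\times U\to W$ is \emph{flat} if
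$$
\lp\va(X,u),\va(Y,v)\rp=\lp\va(Y,u),\va(X,v)\rp
$$
for all $X,Y\in V$ and $u,v\in U$. Its \emph{trace form} is the symmetric
bilinear form on $U$ given by
$$
\tau_\va(u,v)=\sum_{i=1}^n\lp\va(e_i,u),\va(e_i,v)\rp.
$$
We write $\va_X=\va(X,\cdot)$.

\begin{proposition}\label{est}
Let $\va\colon V\times U\to W$ be flat with $\tau_\va\leq 0$, where $W$ has
index $s$. Then $\rank\va_X\leq 2s$ for every $X\in V$.
\end{proposition}

Given a null subspace $L\subset W$, set
$$
U_L=\{u\in U:\va(V,u)\subset L\}\quad\mbox{and}\quad
U^L=\{u\in U:\va(V,u)\subset L^\perp\}.
$$
We call $\va$ \emph{stable} if $\va(V,u)=0$ only for $u=0$ and
$\dim U_L<\codim U^L$ for every null subspace $L\neq 0$.

\begin{lemma}\label{bal}
If $\va$ is stable, there are a Euclidean inner product on $U$ and linear maps
$A_a,B_c\colon V\to U$, where $1\leq a\leq s$ and $1\leq c\leq\dim W-s$, such
that
\be\label{comp}
\lp\va(X,u),\va(Y,v)\rp=\sum_c\<B_cX,u\>\<B_cY,v\>-\sum_a\<A_aX,u\>\<A_aY,v\>
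\ee
and
\be\label{balanced}
\sum_aA_aA_a^t+\sum_cB_cB_c^t=I,\qquad\tr A_a^tB_c=0\;\;\mbox{for all}\;a,c.
\ee
\end{lemma}

\proof Fix an orthogonal splitting $W=W_-\oplus W_+$ into a negative and a
positive definite subspace. Changing the sign on $W_-$ gives a Euclidean inner
product on $W$, and hence on $W^n$ and its exterior powers. Let $\mathfrak p$
be the space of endomorphisms of $W$ that are symmetric for this Euclidean
product and skew-symmetric for $\lp\,,\,\rp$. By polar decomposition, the
isometry group of $\lp\,,\,\rp$ is $O(W)=K\exp\mathfrak p$, where $K$ preserves
the Euclidean product.

The linear map $P\colon U\to W^n$ given by
$P(u)=(\va(e_1,u),\ldots,\va(e_n,u))$ is injective. For a basis
$u_1,\ldots,u_r$ of $U$ and $g\in O(W)$, set
$$
h(g)=\|gP(u_1)\wedge\cdots\wedge gP(u_r)\|^2.
$$
A change of basis multiplies $h$ by a positive constant.

We claim that $h$ attains its minimum. Since $h$ is invariant under left
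multiplication by $K$, it suffices to show that the closed set
$$
C=\{\xi\in\mathfrak p:h(\exp\xi)\leq h(I)\}
$$
is bounded. The function $t\mapsto h(\exp t\xi)$ is a sum of exponentials with
nonnegative coefficients, and hence is convex. Thus $C$ is star-shaped with
respect to the origin. If it is unbounded, then it contains a ray
$\{t\xi:t\geq 0\}$ with $\xi\neq 0$.

The eigenspaces of $\xi$ for eigenvalues $\mu$ and $\mu'$ are orthogonal for
$\lp\,,\,\rp$ unless $\mu+\mu'=0$. In particular, the spectrum is symmetric,
and its largest element $\mu_0$ is positive. Let $W_{\leq\mu}$ and $W_{<\mu}$
denote the sums of the eigenspaces with eigenvalues in the indicated range.
For $0<\mu<\mu_0$, the subspace $L_\mu=W_{<-\mu}$ is nonzero and null, and
$L_\mu^\perp=W_{\leq\mu}$.

Choose the basis $u_1,\ldots,u_r$ adapted to the filtration of $U$ by the
subspaces $\{u:\va(V,u)\subset W_{\leq\mu}\}$. Let $\mu_j$ be the least $\mu$
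such that $\va(V,u_j)\subset W_{\leq\mu}$. As $t\to+\infty$, the vectors
$e^{-t\mu_j}\exp(t\xi)P(u_j)$ converge to linearly independent vectors. Hence
$h(\exp t\xi)$ is asymptotic to a positive multiple of
$e^{2t(\mu_1+\cdots+\mu_r)}$. By stability,
\begin{align*}
\sum_j\mu_j&=\int_0^{\mu_0}\big(\#\{j:\mu_j>\mu\}-\#\{j:\mu_j<-\mu\}\big)d\mu\\
&=\int_0^{\mu_0}\big(\codim U^{L_\mu}-\dim U_{L_\mu}\big)d\mu>0.
\end{align*}
Thus $h$ is unbounded along the ray. This contradiction proves the claim.

Composing $\va$ with an element of $O(W)$ does not change the left hand side
of (\ref{comp}), so we may assume that the minimum is attained at $I$. Endow
$U$ with the inner product that makes $P$ isometric. Let $\<A_aX,u\>$ and
$\<B_cX,u\>$ be the components of $\va(X,u)$ in orthonormal bases of $W_-$ and
$W_+$, respectively. Then (\ref{comp}) and the first equation in
(\ref{balanced}) hold. Let $\xi\in\mathfrak p$ interchange the $a^{th}$ basis
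vector of $W_-$ with the $c^{th}$ basis vector of $W_+$ and annihilate the
others. If $u_1,\ldots,u_r$ is orthonormal, then
$$
0=\frac{d}{dt}\Big|_{t=0}\log h(\exp t\xi)=2\sum_j\<\xi P(u_j),P(u_j)\>
=4\tr A_a^tB_c,
$$
which is the second equation.\qed

\noindent\emph{Proof of Proposition \ref{est}:}
We argue by induction on $s$. Fix $X\in V$. Replacing $U$ by a complement of
$\ker\va_X$, we may assume that $\va_X$ is injective, and we have to show that
$\dim U\leq 2s$. If $s=0$, then $\tau_\va\leq 0$ gives $\va=0$. So let
$s\geq 1$.

Suppose that $\va$ is not stable. Then there is a null subspace $L$ of
dimension $\ell\geq 1$ such that $\codim U^L\leq\dim U_L$. Since $\va_X$ is
injective, we have $\dim U_L\leq\ell$. The induced form
$\bar\va\colon V\times U^L\to L^\perp/L$ is flat and has nonpositive trace
form, so $\rank\bar\va_X\leq 2(s-\ell)$ by the induction hypothesis. The kernel
of $\bar\va_X$ is mapped injectively into $L$ by $\va_X$. Therefore,
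$$
\dim U=\codim U^L+\dim U^L\leq\ell+\big(2(s-\ell)+\ell\big)=2s.
$$

Now suppose that $\va$ is stable, and take $A_a,B_c$ as in Lemma \ref{bal}.
Flatness means that the element
$$
\sum_cB_ce_i\otimes B_ce_j-\sum_aA_ae_i\otimes A_ae_j
$$
of $U\otimes U$ is unchanged when $i$ and $j$ are interchanged. Take the inner
product of this identity with $A_be_i\otimes A_be_j$ and sum over $i,j$ and $b$.
Since $\tr A_b^tB_c=0$, we obtain
$$
\sum_{a,b}(\tr A_b^tA_a)^2
=\sum_{a,b}\tr\big((A_b^tA_a)^2\big)-\sum_{b,c}\tr\big((A_b^tB_c)^2\big).
$$
Set $m=\sum_a\|A_a\|^2$, where $\|A\|^2=\tr A^tA$. The left hand side is at
least $\sum_a\|A_a\|^4\geq m^2/s$. Since $|\tr S^2|\leq\|S\|^2$ for any square
matrix $S$, the right hand side is at most
$$
\sum_{a,b}\|A_b^tA_a\|^2+\sum_{b,c}\|A_b^tB_c\|^2
=\sum_b\tr\Big(A_b^t\Big(\sum_aA_aA_a^t+\sum_cB_cB_c^t\Big)A_b\Big)=m.
$$
Hence $m\leq s$. On the other hand, taking the trace of $\tau_\va\leq 0$ gives
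$\sum_c\|B_c\|^2\leq m$. The trace of the first equation in (\ref{balanced})
now yields
$$
\dim U=m+\sum_c\|B_c\|^2\leq 2m\leq 2s,
$$
as required.\qed

A vector $X\in V$ is \emph{regular} for $\va$ if $\va_X$ has the largest
possible rank. Regular vectors form an open dense subset of $V$. Part $(i)$ of
the next result is due to Moore \cite{mo}.

\begin{lemma}\label{reg}
Let $\beta\colon V\times V\to W$ be symmetric and flat with $\tau_\beta\leq 0$,
where $W$ has index $s$. For a regular vector $X$, set $D_X=\ker\beta_X$ and
$L_X=\spa\beta(V,D_X)$.
\begin{itemize}
\item[(i)] We have $L_X\subset\im\beta_X\cap(\im\beta_X)^\perp$. In particular,
$L_X$ is null.
\item[(ii)] If $\dim L_X=s$, then $\im\beta_X=L_X$. If this holds for every
regular $X$, then $\spa\beta(V,V)$ is null.
\end{itemize}
\end{lemma}

\proof Let $Z\in D_X$ and $Y\in V$. If $\beta(Y,Z)\notin\im\beta_X$, then
$\beta_{X+tY}$ has larger rank than $\beta_X$ for small $t\neq 0$, which is
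impossible. Moreover,
$\lp\beta(Y,Z),\beta(X,Y')\rp=\lp\beta(X,Z),\beta(Y,Y')\rp=0$ for any
$Y'\in V$. This gives $(i)$.

If $\dim L_X=s$, then $L_X^\perp/L_X$ is positive definite. Since
$\im\beta_X\subset L_X^\perp$ and $\tau_\beta(X,X)\leq 0$, all vectors
$\beta(X,e_i)$ lie in $L_X$. If this holds for every regular $X$, then
$\lp\beta(X,X),\beta(X,X)\rp$ vanishes identically by density. By flatness, the
four-linear form $\lp\beta(\cdot,\cdot),\beta(\cdot,\cdot)\rp$ is totally
symmetric, so it vanishes too.\qed

\section{The results}

In this section, we state the main results and discuss their sharpness. The
proofs are given in Section 3.
\medskip

Throughout, $M^n$ is a connected Riemannian manifold, and
$f\colon M^n\to\R^{n+p}$ and $\hat f\colon M^n\to\R^{n+q}$ are isometric
immersions with $q\geq p\geq 1$. No upper bound on $q$ is assumed. A
\emph{rigid motion} is an affine isometric embedding
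$\mathcal I\colon\R^{n+p}\to\R^{n+q}$, and the immersions are \emph{congruent}
if $\hat f=\mathcal I\circ f$ for some rigid motion.

Let $\a_f$ be the second fundamental form of $f$, with shape operators $A_\xi$
and mean curvature vector $H_f$. By the Gauss equation, the metric induced by
the Gauss map of $f$ is
$$
\III_f(X,Y)=\sum_{i=1}^n\<\a_f(X,e_i),\a_f(Y,e_i)\>
=n\<\a_f(X,Y),H_f\>-\Ric(X,Y),
$$
where $e_1,\ldots,e_n$ is an orthonormal tangent basis. We consider pairs that
satisfy
\be\label{hyp}
\III_{\hat f}\leq\III_f.
\ee
\emph{This condition holds, with equality, whenever $f$ and $\hat f$ are both
minimal.}

\begin{theorem}\label{main1}
Let $f\colon M^n\to\R^{n+p}$ and $\hat f\colon M^n\to\R^{n+q}$ be isometric
immersions that are minimal or, more generally, satisfy (\ref{hyp}). Then each
point of an open dense subset of $M^n$ has a neighborhood carrying a foliation
of codimension at most $2p$ with the following property. For every leaf
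$\Sigma$ there is a rigid motion $\mathcal I_\Sigma$ such that
$$
\hat f(x)=\mathcal I_\Sigma(f(x))\quad\mbox{and}\quad
\hat f_*(x)=(\mathcal I_\Sigma\circ f)_*(x)\;\;\mbox{on}\;\;T_xM
$$
at all points $x\in\Sigma$.
\end{theorem}

Replacing the leaves by their affine hulls shows where the deformations come
from. Recall that $f$ and $\hat f$ are \emph{mutually $d$-ruled} if there is a
foliation by $d$-dimensional leaves that both immersions map onto open subsets
of affine subspaces.

\begin{theorem}\label{main2}
Let $f$ and $\hat f$ be as in Theorem \ref{main1}, and assume that they are not
congruent on any open subset. Then each point of an open dense subset of $M^n$
has a neighborhood $U$ for which there are a manifold $Q^k$ with $k\leq 2p$, an
embedding $j\colon U\to Q^k\times\R^d$ with $d\geq n-k$, and smooth maps
$$
F\colon Q^k\times\R^d\to\R^{n+p}\quad\mbox{and}\quad
\hat F\colon Q^k\times\R^d\to\R^{n+q}
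$$
such that:
\begin{itemize}
\item[(i)] $f=F\circ j$ and $\hat f=\hat F\circ j$ on $U$.
\item[(ii)] $F$ and $\hat F$ are affine and injective on each $\{y\}\times\R^d$,
and they induce the same, possibly degenerate, metric.
\item[(iii)] The differential of $F$ has rank less than $n+p$ everywhere.
\end{itemize}
If this rank is everywhere $n$, then $f$ and $\hat f$ are locally mutually
$d$-ruled on $U$.
\end{theorem}

For genuine deformations, the submanifold itself has to be degenerate.

\begin{theorem}\label{main3}
Let $f$ and $\hat f$ be as in Theorem \ref{main1}, and assume that $\hat f$ is
a genuine deformation of $f$. Then the foliations in Theorem \ref{main1} can be
chosen so that $\a_f$ and $\a_{\hat f}$ vanish on pairs of vectors tangent to a
leaf, and $f$ has rank $\rho\leq 2p^2$ everywhere.

If the deformation is strongly genuine, then $f$ and $\hat f$ are mutually
$d$-ruled with $d\geq n-2p$ along each connected component of an open dense
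subset.
\end{theorem}

In the opposite direction, a condition at a single point gives rigidity.

\begin{theorem}\label{main4}
Let $f\colon M^n\to\R^{n+p}$ be a minimal isometric immersion. Assume that at
some point $\rank A_\xi>2p$ for every normal vector $\xi\neq 0$. Then any
minimal isometric immersion of $M^n$ into a Euclidean space of any dimension is
congruent to $f$.

If the assumption on the shape operators holds at every point, then minimality
of the two immersions can be replaced by (\ref{hyp}).
\end{theorem}

Theorem \ref{main4} and the bound $\rho\leq 2p^2$ in Theorem \ref{main3} also
hold for minimal immersions into unit spheres, as shown in Section 3. The
latter has the following global consequence.

\begin{corollary}\label{complete}
Let $f$ be a minimal isometric immersion of a complete manifold $M^n$ into
$\R^{n+p}$ or $\Sf^{n+p}$. Assume that the restriction of $f$ to some open
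subset has a genuine minimal deformation, in any codimension, into a space of
the same kind.
\begin{itemize}
\item[(i)] In the Euclidean case, through every point passes a complete totally
geodesic submanifold of dimension at least $n-2p^2$ that is mapped by $f$ onto
an affine subspace.
\item[(ii)] In the spherical case, we have $n<4p^2$.
\end{itemize}
\end{corollary}

Proposition \ref{est} also gives a local obstruction to minimal immersions in
arbitrary codimension. We denote by $\mathbb Q^N_c$ a space form of curvature
$c$.

\begin{corollary}\label{two}
If $M^n$ has a minimal isometric immersion into $\mathbb Q_c^{n+p}$ and
$n>2p+2$, then no open subset of $M^n$ has a minimal isometric immersion into
$\mathbb Q^N_{\tilde c}$ for any $\tilde c<c$ and any $N$.
\end{corollary}

\begin{remark}\label{sharp}{\em
$(i)$ The bound $2p$ in Theorem \ref{main1} is optimal for every $p$ and
$n\geq 2p$. Let $g$ be a simply connected minimal surface in $\R^3$ without flat
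points and with shape operator $A$. The member $g_\theta$, $0<\theta<\pi$, of
its associated family has shape operator $AJ_\theta$, where $J_\theta$ is the
rotation of angle $\theta$. Let $f$ be the product of $p$ copies of $g$ with
$\R^{n-2p}$, and define $\hat f$ likewise from $g_\theta$.

If $Z$ is tangent to a foliation as in Theorem \ref{main1}, then
differentiating along the leaf gives $\|\a_f(Z,Y)\|=\|\a_{\hat f}(Z,Y)\|$ for
all $Y$. Hence each component $Z_i$ of $Z$ along a surface factor satisfies
$AJ_\theta Z_i=\pm AZ_i$, and therefore vanishes. Thus the foliation has
codimension at least $2p$.

This deformation is genuine, because an extension would give unit normals to
$f$ and $\hat f$ with the same shape operator, whereas $A$ and $AJ_\theta$ are
linearly independent. So the optimal bound for the rank in Theorem \ref{main3}
lies between $2p$ and $2p^2$. It equals $2p$ for $p\leq 2$ (see Section 4), and
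we have not determined it for $p\geq 3$.
\smallskip

\noindent $(ii)$ Some assumption like (\ref{hyp}) is necessary. If $f$ is a
hyperplane and $\hat f$ is a product of $n$ circles, then the argument above
shows that the leaves are points.
}\end{remark}

\section{The proofs}

We regard the two immersions as a single map $G=(f,\hat f)\colon M^n\to\E$,
where $\E=\R^{n+p}\oplus\R^{n+q}$ carries the inner product
$$
\lp(a,b),(a',b')\rp=\<b,b'\>-\<a,a'\>
$$
of index $n+p$. Since $f$ and $\hat f$ are isometric, the subspaces
$T_x=G_*T_xM$ are null. A null subspace of $\E$ projects injectively into both
factors. It is the graph of a linear isometry between subspaces, and hence is
contained in the graph of a linear isometric embedding $\R^{n+p}\to\R^{n+q}$.

The Hessian of $G$ is the symmetric bilinear form
$$
\beta=(\a_f,\a_{\hat f})\colon T_xM\times T_xM\to W_x=N_fM(x)\oplus N_{\hat f}M(x).
$$
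The space $W_x$ has index $p$, is orthogonal to $T_x$ and meets it trivially.
The Gauss equations say that $\beta$ is flat, and (\ref{hyp}) says that
$\tau_\beta=\III_{\hat f}-\III_f\leq 0$. Let $k(x)$ be the rank of $\beta_X$
for a regular vector $X\in T_xM$. By Proposition \ref{est},
\be\label{k}
k(x)\leq 2p.
\ee
The function $k$ is lower semicontinuous, and hence locally constant on an open
dense subset $M_0$ of $M^n$.

\begin{lemma}\label{fol}
Let $x_0\in M_0$ and let $X_0\in T_{x_0}M$ be regular. Then $x_0$ has a
coordinate neighborhood $U=Q\times B$, where $Q\subset\R^k$ and
$B\subset\R^{n-k}$ are balls and $k=k(x_0)$, such that:
\begin{itemize}
\item[(i)] The leaf $\{y\}\times B$ through $x_0$ has tangent space
$\ker\beta_{X_0}$ at $x_0$.
\item[(ii)] For each $y\in Q$ there is a null subspace $\Lambda_y\subset\E$
that contains $T_x$ for all $x\in\{y\}\times B$.
\end{itemize}
\end{lemma}

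\proof Define $\Pi\colon TM\to\E$ by $\Pi(X)=G_*X$. For a vector field $X(t)$
along a curve $x(t)$, we have
$$
\frac{d}{dt}\Pi(X(t))=G_*\frac{DX}{dt}+\beta(X,x').
$$
Thus the differential of $\Pi$ at $X\in T_xM$ has image
$T_x\oplus\im\beta_X$, and its kernel is the horizontal lift of $\ker\beta_X$.
It follows that $\Pi$ has constant rank $n+k$ near $X_0$. We restrict it to a
neighborhood of $X_0$ on which it is a submersion onto a submanifold
$S\subset\E$.

Take a small $k$-dimensional submanifold of $TM$ through $X_0$ whose tangent
space there is the horizontal lift of a complement of $\ker\beta_{X_0}$. Its
image is a $k$-dimensional submanifold $S_0\subset S$. Then $\Pi^{-1}(S_0)$ is
an $n$-dimensional submanifold of $TM$ that is horizontal at $X_0$. Near $X_0$
it is therefore the graph of a vector field $X$, and $\Pi\circ X$ is a
submersion into $S_0$ with kernel $\ker\beta_X$. Choose coordinates around
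$x_0$ in which the fibers of this submersion are the sets $\{y\}\times B$.
Then $(i)$ holds.

Let $w\in S_0$ be the value of $\Pi\circ X$ on $\{y\}\times B$. At each point
$x$ of this leaf,
$$
T_wS=T_x\oplus\im\beta_{X(x)}.
$$
The subspace $T_x$ is contained in the right hand side and is orthogonal to it.
Hence $\Lambda_y=T_wS\cap(T_wS)^\perp$ satisfies $(ii)$.\qed

\noindent\emph{Proof of Theorem \ref{main1}:}
The foliation in Lemma \ref{fol} has codimension at most $2p$ by (\ref{k}).
Given a leaf $\Sigma=\{y\}\times B$, let $R$ be a linear isometric embedding
whose graph contains $\Lambda_y$. Then $\hat f_*=Rf_*$ on $T_xM$ for all
$x\in\Sigma$. In particular, $\hat f-Rf$ is a constant $b$ along $\Sigma$, and
we take $\mathcal I_\Sigma=R+b$.\qed

\noindent\emph{Proof of Theorem \ref{main2}:}
It suffices to find a subset $U$ as in the statement inside any given nonempty
open subset of $M_0$. Take $Q\times B$ there as in Lemma \ref{fol}, small enough
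for $G$ to be an embedding on it. Choose $y_0\in Q$ for which the affine hull
of $G(\{y_0\}\times B)$ has the largest dimension $d$. Clearly $d\geq n-k$.
Choose $t_0,\ldots,t_d\in B$ so that the points $G(y_0,t_i)$ span this hull.
After shrinking $Q$ to a ball around $y_0$, the points $G(y,t_i)$ are an affine
basis of the hull of $G(\{y\}\times B)$ for all $y\in Q$. Define
$$
\Phi(y,u)=(F(y,u),\hat F(y,u))=\sum_{i=0}^du_iG(y,t_i),
$$
where $u$ ranges over the affine space $\{\sum_iu_i=1\}\cong\R^d$. Barycentric
coordinates give an embedding $j(y,t)=(y,u(y,t))$ of $U=Q\times B$ with
$G=\Phi\circ j$. This is $(i)$.

The differences $G(y,t_i)-G(y,t_0)$ lie in $\Lambda_y$, since the leaf is
connected. So do the derivatives of $G(y,t_i)$ with respect to $y$. Hence
\be\label{inl}
\im\Phi_*(y,u)\subset\Lambda_y\;\;\mbox{for all}\;\;(y,u).
\ee
Since $\Lambda_y$ is null, this gives $(ii)$, and also that $F$ and $\Phi$ have
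the same rank.

To prove $(iii)$, suppose that $\Phi$ has rank $n+p$ at some point. Then it has
that rank on a product neighborhood $Q'\times O$, with $Q'$ connected. There
equality holds in (\ref{inl}), so $\Lambda_y$ is a maximal null subspace that
depends smoothly on $y\in Q'$. Because $\Phi$ induces the zero metric, the
usual formula for the Christoffel symbols shows that its second partial
derivatives are orthogonal to its first ones. Thus they are orthogonal to
$\Lambda_y$ for $(y,u)\in Q'\times O$. Being affine in $u$, they are orthogonal
to $\Lambda_y$ for all $u$.

It follows from $G=\Phi\circ j$ and (\ref{inl}) that $\beta$ takes values in
$\Lambda_y^\perp$ along $\{y\}\times B$. The space $\Lambda_y^\perp/\Lambda_y$
is positive definite and $\tau_\beta\leq 0$, so $\beta$ takes values in
$\Lambda_y$. Hence all second partial derivatives of $G$ along $\{y\}\times B$
lie in $\Lambda_y$. By the definition of $\Phi$, the same is true for those of
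$\Phi$. Since $\Lambda_y$ is spanned by the first derivatives of $\Phi$ on
$Q'\times O$, it is independent of $y\in Q'$. But then $f$ and $\hat f$ are
congruent on $Q'\times B$, a contradiction.

Finally, suppose that $\Phi$ has constant rank $n$. Then near each point of
$j(U)$ its image is an open subset of $G(U)$. Through the corresponding point
of $Q$ there is a submanifold $Q''$ of dimension $n-d$ such that
$\Phi|_{Q''\times\R^d}$ is an immersion near the given point. This restriction
parametrizes an open subset of $G(U)$, and exhibits common rulings of
dimension $d$.\qed

We call a smooth map $\delta$ from an open subset of $M^n$ into $\E$
\emph{admissible} if the subspace $T_x+\R\delta(x)+\delta_*T_xM$ is null at
every point. If $\delta(x_0)\notin T_{x_0}$, then
$(x,s)\mapsto G(x)+s\delta(x)$ is an immersion near $(x_0,0)$ with null tangent
spaces. Its two components are then immersions that induce the same metric and
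extend $f$ and $\hat f$. Therefore, a genuine pair has the following property:
\be\label{star}
\mbox{every admissible map satisfies $\delta(x)\in T_x$ at all points.}
\ee

\begin{lemma}\label{asy}
Assume (\ref{star}). Then $\beta$ vanishes on pairs of vectors tangent to the
leaves in Lemma \ref{fol}. In particular, $\beta(D_X,D_X)=0$ for every regular
vector $X$ at a point of $M_0$.
\end{lemma}

\proof Let $(y,t)$ be the coordinates in Lemma \ref{fol}. The first partial
derivatives of $G$ at $(y,t)$ lie in $\Lambda_y$ for all $t$. Hence so do their
derivatives of any order with respect to $t$. Thus
$\delta=\d_{t_i}\d_{t_j}G$ and all its first partial derivatives lie in
$\Lambda_y$, and $\delta$ is admissible. By (\ref{star}) it is tangent, which
means that $\beta(\d_{t_i},\d_{t_j})=0$.\qed

\noindent\emph{Proof of Theorem \ref{main3}:}
The first assertion is Lemma \ref{asy}. The rank $\rho$ is lower
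semicontinuous, so it suffices to estimate it at a point $x\in M_0$ where
$\beta\neq 0$. Choose a regular $X\in T_xM$ with $\beta(X,X)\neq 0$, so that
$X\notin D_X$, and set $\ell=\dim L_X$. By Lemma \ref{asy}, the assignment
$Z\mapsto\beta(Z,\cdot)$ defines a linear map
$$
D_X\to\mathrm{Hom}\big(T_xM/(D_X\oplus\R X),L_X\big).
$$
Its kernel lies in the relative nullity subspace of $f$. Hence
\be\label{rho}
\rho\leq k+(k-1)\ell.
\ee
If $\ell=p$, then $k=p$ by Lemma \ref{reg}, and $\rho\leq p^2$. Otherwise
$\ell\leq p-1$, and (\ref{k}) gives $\rho\leq 2p+(2p-1)(p-1)\leq 2p^2$.

For the last assertion we use Corollary 5 in \cite{fg}, applied with the zero
normal subbundle. It states that a strongly genuine pair, in any codimensions,
is mutually $(n-k)$-ruled along each connected component of an open dense
subset, with $k$ as defined above. The result now follows from (\ref{k}).\qed

\noindent\emph{Proof of Theorem \ref{main4}:}
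By enlarging the ambient space of $\hat f$, we may assume that $q\geq p$.
Suppose first that (\ref{hyp}) and the assumption on the shape operators hold
everywhere.

Let $X$ be regular. If a vector $\xi\in N_fM$ is orthogonal to the projection
of $L_X$ into $N_fM$, then $A_\xi$ vanishes on $D_X$. Hence
$\rank A_\xi\leq 2p$ by (\ref{k}), and $\xi=0$. Thus $\dim L_X=p$ for every
regular $X$. By Lemma \ref{reg}, the span of the values of $\beta$ is null. It
therefore projects isomorphically onto $N_fM$, and
$$
\Lambda=T\oplus\spa\beta(TM,TM)
$$
is a smooth bundle of null subspaces of dimension $n+p$.

We show that $\Lambda$ is constant. Fix $x\in M^n$ and $\mu\in\Lambda_x^\perp$.
For $Y\in T_xM$ and a section $\lambda$ of $\Lambda$, the number
$\lp\lambda_*Y,\mu\rp$ depends only on $Y$ and $\lambda(x)$. It vanishes if
$\lambda$ is a section of $T$. Since $\Lambda/T\cong N_fM$, there is a linear
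map $\psi\colon T_xM\to N_fM(x)$ such that
$$
\lp\d_Y\d_Z\d_{Z'}G,\mu\rp=\<\psi(Y),\a_f(Z,Z')\>
$$
for coordinate vector fields $Y,Z,Z'$. The left hand side is symmetric, so
$A_{\psi(Y)}Z=A_{\psi(Z)}Y$. Thus $A_{\psi(Y)}$ vanishes on $\ker\psi$ and has
rank at most $p$. This forces $\psi=0$. Since $\mu$ is arbitrary, the
derivatives of sections of $\Lambda$ lie in $\Lambda$. Hence $\Lambda$ is the
graph of a fixed linear isometric embedding, and the immersions are congruent.

Now let both immersions be minimal. The assumption on the shape operators is an
open condition, so $\hat f=\mathcal I\circ f$ on some open subset by the above.
The map $\hat f-\mathcal I\circ f$ is harmonic, and therefore vanishes on $M^n$
by unique continuation.\qed

Next, let $f$ and $\hat f$ be minimal immersions into unit spheres. The cones
$tf(x)$ and $t\hat f(x)$ over $M^n\times(0,\infty)$ are isometric minimal
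submanifolds of Euclidean spaces. Their codimensions and the ranks of their
shape operators are those of $f$ and $\hat f$. Applying Theorem \ref{main4} to
the cones gives its spherical version.

For the bound on the rank, it suffices to check that the cones over a genuine
pair satisfy (\ref{star}), since this is all that was used in its proof. The
tangent space of $tG$ at $(x,t)$ is $\R G(x)\oplus T_x$. Suppose that an
admissible map for the cones is not tangent at $(x_0,t_0)$, and let $\delta(x)$
be its restriction to $t=t_0$. The vector $G+s\delta$ is null, so its two
components have the same length. Dividing by this length gives, near $(x_0,0)$,
an immersion with null tangent spaces. Its components extend $f$ and $\hat f$
isometrically within the spheres, which is a contradiction.
\medskip

\noindent\emph{Proof of Corollary \ref{complete}:}
Minimal immersions are real analytic. Hence the bound $\rho\leq 2p^2$ holds on
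all of $M^n$, and the index of relative nullity takes its minimum value
$\nu_0\geq n-2p^2$ on an open dense subset. On that subset, the leaves of the
relative nullity foliation are complete \cite{fe2}. In the Euclidean case they
are mapped onto affine subspaces, and taking limits of leaves gives $(i)$ at the
remaining points.

In the spherical case, $f$ is not totally geodesic. Otherwise the deformation
would be totally geodesic by (\ref{hyp}), and hence not genuine. A theorem of
Ferus \cite{fe1} on complete nullity foliations in positive curvature then
gives $\nu_0<n-\nu_0$. Thus $n<2(n-\nu_0)\leq 4p^2$.\qed

\noindent\emph{Proof of Corollary \ref{two}:}
Suppose that $f$ and $\hat f$ are minimal immersions with ambient curvatures
$c>\tilde c$. At a point where both are defined, consider
$$
\beta=\big(\a_f,\sqrt{c-\tilde c}\,\<\,,\,\>,\a_{\hat f}\big)
$$
with values in $N_fM\oplus\R\oplus N_{\hat f}M$, where the first two summands
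are taken negative definite. The Gauss equations show that $\beta$ is flat and
that $\tau_\beta=-n(c-\tilde c)\<\,,\,\>$. If $X$ is regular and $Z\in D_X$,
then $\tau_\beta(Z,Z)=0$ because $L_X$ is null, and hence $Z=0$. Therefore
$n=\rank\beta_X\leq 2(p+1)$ by Proposition \ref{est}.\qed

\section{The case of codimension two}

For hypersurfaces, Theorem \ref{main3} gives the optimal bound $\rho\leq 2$. We
conclude by proving the optimal bound for $p=2$. For $q=2$ it is known from
\cite{df} in the absence of flat points.

\begin{proposition}\label{four}
Let $f\colon M^n\to\R^{n+2}$ be a minimal isometric immersion that has a genuine
minimal deformation in some codimension. Then $f$ has rank $\rho\leq 4$. The
same holds for any genuine deformation that satisfies (\ref{hyp}).
\end{proposition}

\proof We keep the notation of the proof of Theorem \ref{main3}. If $\ell=0$ or
$\ell=2$, that proof gives $\rho\leq 4$. So assume that $L_X=\R\lambda$ with
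$\lambda\neq 0$.

Take $Z\in D_X$ such that $\beta(Z,\cdot)=\omega(\cdot)\lambda$ for a linear
form $\omega\neq 0$. By flatness, $\omega(Y)\lp\lambda,\beta(Y',Y'')\rp$ is
symmetric in $Y,Y',Y''$. Hence $\lp\lambda,\beta\rp=c\,\omega\otimes\omega$ for
some $c\in\R$. Since $\tau_\beta\leq 0$ and $\tau_\beta(Z,Z)=0$, we have
$$
0=\tau_\beta(Z,\cdot)=c\|\omega\|^2\omega.
$$
Thus $c=0$. Therefore $\beta$ takes values in $\lambda^\perp$ and induces a flat
form $\bar\beta$ with values in $\lambda^\perp/\R\lambda$. This space has index
one, and $\tau_{\bar\beta}\leq 0$.

By Proposition \ref{est} and Lemma \ref{reg} applied to $\bar\beta$, either the
values of $\bar\beta$ span a null subspace or its kernel $D$ has codimension at
most two. In the first case the values of $\beta$ also span a null subspace, so
$k\leq 2$, and (\ref{rho}) gives $\rho\leq 3$.

In the second case, write $\beta(Z,Y)=b(Z,Y)\lambda$ for $Z\in D$ and
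$Y\in T_xM$. Let $m$ be the dimension of the space of linear forms
$b(\cdot,Y)$ on $D$. Then $\rho\leq 2+m$. If $b$ vanishes on $D\times D$, then
$m\leq\codim D\leq 2$. Otherwise, $b$ restricts to a nonzero quadratic form on
$D$. For every $Y$ that is regular for $\beta$, the kernel of $b(\cdot,Y)$ in
$D$ is contained in $D_Y$, so this quadratic form vanishes on it by Lemma
\ref{asy}. A nonzero quadratic form vanishes on at most two hyperplanes, and
hence $m\leq 1$. In all cases $\rho\leq 4$.\qed

\begin{remark}{\em
The proof uses only (\ref{hyp}) and (\ref{star}), so it also applies in spheres.
Hence, for $p=2$, the bounds in Corollary \ref{complete} improve to $n-4$ in
$(i)$ and to $n\leq 7$ in $(ii)$.

For the complete minimal submanifolds constructed in \cite{dv}, all shape
operators in nonzero normal directions have rank four on an open dense subset,
and there is an associated family of genuine minimal deformations. These
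examples show that, for $p=2$, neither Proposition \ref{four} nor Theorem
\ref{main4} can be improved, even among complete submanifolds.
}\end{remark}

\begin{thebibliography}{99}

\bibitem{bdj} J. L. Barbosa, M. Dajczer and L. Jorge,
\emph{Rigidity of minimal immersions in space forms},
Math. Ann. \textbf{267} (1984), 433--437.

\bibitem{ca} E. Calabi, \emph{Isometric imbedding of complex manifolds},
Ann. of Math. \textbf{58} (1953), 1--23.

\bibitem{df} M. Dajczer and L. Florit,
\emph{Genuine deformations of submanifolds},
Comm. Anal. Geom. \textbf{12} (2004), 1105--1129.

\bibitem{dg1} M. Dajczer and D. Gromoll,
\emph{Real Kaehler submanifolds and uniqueness of the Gauss map},
J. Differential Geom. \textbf{22} (1985), 13--28.

\bibitem{dg4} M. Dajczer and D. Gromoll,
\emph{Euclidean hypersurfaces with isometric Gauss maps},
Math. Z. \textbf{191} (1986), 201--205.

\bibitem{dg2} M. Dajczer and D. Gromoll,
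\emph{Rigidity of complete Euclidean hypersurfaces},
J. Differential Geom. \textbf{31} (1990), 401--416.

\bibitem{dg3} M. Dajczer and D. Gromoll,
\emph{The Weierstrass representation for complete minimal real Kaehler
submanifolds of codimension two}, Invent. Math. \textbf{119} (1995), 235--242.

\bibitem{djv} M. Dajczer, M. I. Jimenez and Th. Vlachos,
\emph{Isometric Euclidean submanifolds with isometric Gauss maps},
arXiv:2406.10620.

\bibitem{dr} M. Dajczer and L. Rodr\'{\i}guez,
\emph{Rigidity of real Kaehler submanifolds},
Duke Math. J. \textbf{53} (1986), 211--220.

\bibitem{dv} M. Dajczer and Th. Vlachos,
\emph{A class of complete minimal submanifolds and their associated families of
genuine deformations}, arXiv:1502.07332.

\bibitem{fe1} D. Ferus, \emph{Totally geodesic foliations},
Math. Ann. \textbf{188} (1970), 313--316.

\bibitem{fe2} D. Ferus, \emph{On the completeness of nullity foliations},
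Michigan Math. J. \textbf{18} (1971), 61--64.

\bibitem{fg} L. Florit and F. Guimar\~aes, \emph{Singular genuine rigidity},
arXiv:1803.06395.

\bibitem{gu} L. Gurvits, \emph{Classical complexity and quantum entanglement},
J. Comput. System Sci. \textbf{69} (2004), 448--484.

\bibitem{kn} G. Kempf and L. Ness,
\emph{The length of vectors in representation spaces},
Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{ke} K. Kenmotsu, \emph{On minimal immersions of $R^2$ into $S^N$},
J. Math. Soc. Japan \textbf{28} (1976), 182--191.

\bibitem{mo} J. D. Moore, \emph{Submanifolds of constant positive curvature I},
Duke Math. J. \textbf{44} (1977), 449--484.

\bibitem{za} F. L. Zak, \emph{Tangents and secants of algebraic varieties},
Transl. Math. Monogr. \textbf{127}, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
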